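# A short proof that the Wick map is a Hopf algebra isomorphism

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ebrahimi-Fard, Patras, Tapia and Zambotti showed that every unital linear form on a polynomial algebra deforms its Hopf structure, and that the Wick map is an isomorphism onto the deformation. Their proof passes through the convolution group of linear forms and its action on polynomials. We prove the full theorem without that group and without generating series. The recursion defining Wick polynomials already says that the Wick map inverts a unitriangular averaging operator. The rest follows from the additive group law.

## 1. The theorem

Let $K$ be an infinite field, for example $\mathbb R$. Let $I$ be any set and $H=K[x_i:i\in I]$. For finitely supported multi-indices $A,B\in\mathbb N^I$, write $x^A=\prod_i x_i^{A_i}$ and $\binom AB=\prod_i\binom{A_i}{B_i}$. Define linear maps by

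$$
\Delta x^A=\sum_{B\le A}\binom AB\,x^B\otimes x^{A-B},\qquad \varepsilon(f)=f(0),\qquad (Sf)(x)=f(-x).
$$

For linear forms $\alpha,\beta$ on $H$, put

$$
\alpha\star\beta=(\alpha\otimes\beta)\Delta,\qquad \phi_\alpha=(\alpha\otimes\mathrm{id})\Delta .
$$

Since $\Delta$ is symmetric, $\alpha\star\beta=\beta\star\alpha$. A *convolution inverse* of $\alpha$ is a form $\beta$ with $\alpha\star\beta=\varepsilon$.

Fix a linear form $\lambda$ with $\lambda(1)=1$. Its *Wick map* is the linear map $W:H\to H$ defined by the recursion

$$
x^A=\sum_{B\le A}\binom AB\,\lambda(x^B)\,W(x^{A-B}). \tag{1}
$$

In probability, $\lambda$ is the moment functional $\mu(f)=\mathbb E f(X)$ of a family $X=(X_i)_{i\in I}$ with moments of all orders. Then $W(x^A)$ is the Wick polynomial denoted ${:}A{:}$ in [1].

**Theorem** ([1, Theorems 5.1 and 5.3]).

1. *The map $\phi_\lambda$ is bijective, $\lambda$ has a unique convolution inverse $\lambda^{-1}$, and*
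$$W=\phi_\lambda^{-1}=\phi_{\lambda^{-1}}.$$

2. *The unit $1$ and the operations*
$$
\begin{aligned}
f\cdot_\lambda g&=\phi_\lambda^{-1}(\phi_\lambda f\cdot\phi_\lambda g), &\qquad \varepsilon_\lambda&=\lambda,\\
\Delta_\lambda&=(\phi_\lambda^{-1}\otimes\phi_\lambda^{-1})\Delta\phi_\lambda, & S_\lambda&=\phi_\lambda^{-1}S\phi_\lambda
\end{aligned}
$$
*make $H$ a commutative and cocommutative Hopf algebra $H_\lambda$.*

3. *The Wick map is a Hopf algebra isomorphism from $(H,\cdot,1,\Delta,\varepsilon,S)$ onto $H_\lambda$. In particular,*
$$W(f_1\cdots f_n)=Wf_1\cdot_\lambda\ \cdots\ \cdot_\lambda Wf_n .$$

The one-variable case is Theorem 1.2 of [1].

## 2. Previous proofs and what is new

The proof in [1] has the following parts.

- It establishes the Hopf structure of $H$, and hence the associativity of convolution, including convolution of forms with operators.
- It inverts unital forms by the Neumann series $\sum_n(\varepsilon-\lambda)^{\star n}$.
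- It reads (1) as $\lambda\star W=\mathrm{id}$ and solves for $W$ by associativity.
- It inverts $\phi_\lambda$ through the action law $\phi_{\alpha\star\beta}=\phi_\alpha\phi_\beta$.
- It checks the deformed bialgebra axioms and invokes the existence of antipodes in connected graded bialgebras.

The authors note that the last part follows directly by conjugation. The right benchmark is therefore the first four parts followed by transport of structure.

Among later accounts, Berglund [2, §1.2.4] treats the Wick map and its inverse in one variable. He also works in the convolution algebra, which he identifies with formal power series. Bellingeri and Ferrucci [3, §1] define the deformed product directly on the Wick polynomials, which form a basis because they are monic. That gives the algebra structure, but does not by itself identify $W$ with $\phi_{\lambda^{-1}}$.

**What is new is the route to the theorem.** We read (1) as the *composition* $W\phi_\lambda=\mathrm{id}$ and invert the operator first. The convolution inverse is then just the constant term of $W$. This removes the Neumann series, the associativity of convolution, and the group and its action. No power series, cumulants or partitions take their place. We use no theorem about Hopf algebras, not even that $H$ is one.

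The individual ideas are classical. That averaging over translations sends Appell polynomials to monomials is familiar in non-Gaussian analysis [4]; see [5, §2.2] for a derivation by generating functions. That a translation-invariant operator is determined by its values at the origin is a basic idea of finite operator calculus [6]. Step 3 below is the conjugation indicated in [1], written so that it also verifies the undeformed axioms. Nothing from these sources is assumed.

## 3. Proof of the theorem

Since $K$ is infinite, we may regard $H^{\otimes n}$ as the polynomial functions of $n$ points of the additive group $K^I$. Let $\tau_zf=f(\,\cdot+z)$. The binomial theorem gives $(\Delta f)(y,z)=f(y+z)$. Hence, for every linear form $\alpha$,

$$
(\phi_\alpha f)(z)=\alpha(\tau_zf). \tag{2}
$$

Write $\phi=\phi_\lambda$. In the probabilistic case, $(\phi f)(z)=\mathbb E f(X+z)$.

**Step 1: $W=\phi^{-1}$.** Since $\lambda(1)=1$,

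$$
\phi x^A=\sum_{B\le A}\binom AB\lambda(x^B)\,x^{A-B}=x^A+\text{terms of lower degree}. \tag{3}
$$

So $\phi$ preserves the top-degree part of every polynomial. It is therefore injective, and it is surjective by induction on the degree. The right side of (1) is $W(\phi x^A)$. Thus (1) says $W\phi=\mathrm{id}$, and $W=\phi^{-1}$.

**Step 2: $W=\phi_{\lambda^{-1}}$.** By definition, $\lambda\star\beta=\beta\circ\phi$. So $\lambda\star\beta=\varepsilon$ has exactly one solution, namely $\lambda^{-1}=\varepsilon\circ W$.

By (2) and $\tau_y\tau_z=\tau_{y+z}$, the map $\phi$ commutes with translations. Hence so does its inverse $W$, and

$$
(Wf)(z)=(\tau_zWf)(0)=(W\tau_zf)(0)=\lambda^{-1}(\tau_zf)=(\phi_{\lambda^{-1}}f)(z).
$$

This proves part 1.

**Step 3: the Hopf structure.** Represent $u\in H^{\otimes n}$ by the function $\hat u=\phi^{\otimes n}u$, which determines $u$ by Step 1. The definitions in part 2 become

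$$
\begin{gathered}
\widehat{f\cdot_\lambda g}=\hat f\,\hat g,\qquad \hat 1=1,\\
\widehat{\Delta_\lambda f}(y,z)=\hat f(y+z),\qquad \varepsilon_\lambda(f)=\hat f(0),\qquad \widehat{S_\lambda f}(z)=\hat f(-z).
\end{gathered} \tag{4}
$$

On tensors, these rules apply in each factor separately.

The product is now pointwise, so it is associative, commutative and unital. The maps $\Delta_\lambda$ and $\varepsilon_\lambda$ are substitutions, so they are unital algebra morphisms. The remaining axioms read as follows.

| Axiom | Form under (4) |
|---|---|
| coassociativity | $\hat f((x+y)+z)=\hat f(x+(y+z))$ |
| cocommutativity | $\hat f(y+z)=\hat f(z+y)$ |
| counit | $\hat f(0+z)=\hat f(z)=\hat f(z+0)$ |
| antipode | $\hat f(-z+z)=\hat f(0)=\hat f(z-z)$ |

They all hold, which proves part 2. The case $\lambda=\varepsilon$, where $\phi=\mathrm{id}$, is the undeformed Hopf algebra $H$.

Finally, (4) says that the bijection $\phi:H_\lambda\to H$ preserves all five operations. So does its inverse $W$, which proves part 3. $\square$

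## 4. Consequences of the same argument

The proof of the theorem is complete. Translation invariance also gives a shorter formula for the coproduct and an intrinsic description of the product. It recovers the Appell characterization of [1, Theorems 1.1 and 6.1] as well, which [1] credits to [7].

**Corollary.**

(a) *We have $\Delta_\lambda=\Delta W$, that is, $(\Delta_\lambda f)(y,z)=(Wf)(y+z)$.*

(b) *The product $\cdot_\lambda$ is the only bilinear operation $\diamond$ on $H$ such that, for all $f,g,z$,*
$$\tau_z(f\diamond g)=\tau_zf\diamond\tau_zg,\qquad \lambda(f\diamond g)=\lambda(f)\lambda(g).$$

(c) *In characteristic zero, $W$ is the only linear map $U:H\to H$ that commutes with all partial derivatives and satisfies $\lambda U=\varepsilon$.*

*Proof.* (a) For fixed $z$, the function $y\mapsto(\Delta g)(y,z)$ is $\tau_zg$. Since $W\tau_z=\tau_zW$, we get $(W\otimes\mathrm{id})\Delta=\Delta W$. By symmetry, $(\mathrm{id}\otimes W)\Delta=\Delta W$. Therefore
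$$\Delta_\lambda=(W\otimes W)\Delta\phi=\Delta W^2\phi=\Delta W.$$

(b) Translations commute with $\phi$ and $W$ and preserve the ordinary product, so they preserve $\cdot_\lambda$. The counit $\lambda$ is multiplicative by the theorem. Conversely, if $\diamond$ has both properties, then (2) gives
$$\phi(f\diamond g)(z)=\lambda(\tau_zf\diamond\tau_zg)=(\phi f)(z)\,(\phi g)(z).$$
Hence $f\diamond g=f\cdot_\lambda g$.

(c) By (3), $\phi=\sum_B\lambda(x^B)\,\partial^B/B!$, and this sum is finite on each polynomial. So $\phi$ and its inverse $W$ commute with derivatives. Also $\lambda W=\varepsilon\phi W=\varepsilon$.

Conversely, let $U$ have both properties. Then $T=\phi U$ commutes with derivatives, and $\varepsilon T=\lambda U=\varepsilon$. Thus $Tf$ and $f$ have the same derivatives of every order at $0$. Hence $T=\mathrm{id}$ and $U=W$. $\square$
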